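\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Sparsity and Sample Complexity of Model-free Adversarial Training under $\ell_\infty$-Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adversarial training under $\ell_\infty$-perturbation is known to produce sparse estimators in generalized linear models.
This paper shows that the phenomenon requires no model.
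The input distribution on $\R^d$ is assumed to have bounded $\chi^2$-divergence from a strongly log-concave distribution, and nothing is assumed about how the response depends on the input.
Fix a perturbation magnitude $\delta$ and an accuracy $\eps$, and let $\omega=\log(1/\eps)$.
Every predictor can be replaced by one that uses at most $\exp\{C(\omega^2/\delta^2+\omega/\delta^4)\}$ variables, regardless of $d$, while its adversarial risk at the same magnitude increases by at most $\eps$.
Consequently, adversarial training over a sparse class comes within $\eps$ of the best adversarial risk among all measurable predictors, with a sample size that is logarithmic in $d$ and quasi-polynomial in $1/\eps$.
Lower bounds show that both features are necessary.
For $\eps\le e^{-1/\delta^2}$, the optimal number of variables and the optimal coefficient of $\log d$ in the sample size are both $\exp\{\Theta(\omega^2/\delta^2)\}$.
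The proofs are based on optimal transport.
\end{abstract}

\section{Introduction}\label{sec:intro}
Small changes to the input can alter the output of an otherwise accurate predictor.
Adversarial training addresses this weakness by fitting the predictor to the least favorable perturbation of each observation \citep{goodfellow,madry}.
Its population target is the optimization problem
\begin{equation}\label{eq:risk}
R^\ast=\inf_f R(f),\qquad R(f)=\E_{(X,Y)\sim P}\left[\sup_{\Vert\Delta\Vert_\infty\le\delta}L\big(f(X+\Delta),Y\big)\right],
\end{equation}
where $X\in\R^d$ is the input, $Y$ is the response, $L$ is the loss, and $\delta$ is the perturbation magnitude.
In this paper, the infimum is over \emph{all} Borel predictors $f$, so $R^\ast$ is the adversarial Bayes risk.

The $\ell_\infty$-norm has a special statistical role in this problem.
\citet{ribeiro} observe that it leads to sparse solutions in linear regression.
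\citet{xiehuo} explain the observation for generalized linear models of fixed dimension: when $\delta$ is of order $n^{-1/2}$, the limit law of the estimator has an atom at zero on the null coordinates.
They leave non-asymptotic and high-dimensional theory for future work.
Their explanation rests on the identity $\max_{\Vert\Delta\Vert_\infty\le\delta}\langle\Delta,\beta\rangle=\delta\Vert\beta\Vert_1$, and their conclusion concerns a ground truth that is already sparse.
However, adversarial training is mostly used with nonlinear predictors, a fixed $\delta$, a large $d$, and no reason to believe in a sparse truth.
This raises two questions.
Does $\ell_\infty$-robustness by itself force sparsity?
If so, how many samples does it take to reach $R^\ast$?

In this paper, we answer both questions for inputs whose distribution is close to a strongly log-concave one.
Write $\omega=\log(1/\eps)$.
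We first prove that any predictor can be replaced by a predictor of at most
\begin{equation}\label{eq:s}
\exp\left\{C\left(\frac{\omega^2}{\delta^2}+\frac{\omega}{\delta^4}\right)\right\}
\end{equation}
variables at a cost of at most $\eps$ in adversarial risk.
The number \eqref{eq:s} does not involve $d$, the coordinates of $X$ may be dependent, and the two risks are evaluated at the same $\delta$.

We then show that adversarial training over a suitable class of sparse predictors has excess adversarial risk at most $\eps$ once
\[
n\ \ge\ \exp\left\{C\left(\frac{\omega^2}{\delta^2}+\frac{\omega}{\delta^4}\right)\right\}\log d+\exp\left\{C\left(\frac{\omega}{\delta^2}\right)^9\right\}.
\]
No smoothness, margin, or sparsity condition is imposed on the regression function.
At $\delta=0$, no finite sample size gives such a guarantee, even for $d=1$.
For Lipschitz regression functions, the sample size needed at $\delta=0$ is exponential in $d$.
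In this sense, the $\ell_\infty$-adversary removes the curse of dimensionality.

Finally, we prove that $\exp(c\omega^2/\delta^2)$ variables and $\exp(c\omega^2/\delta^2)\log d$ samples are necessary.
This matches \eqref{eq:s}, up to the constant in the exponent, whenever $\eps\le e^{-1/\delta^2}$.
For a Gaussian reference distribution, we also match the lower bound when $\eps$ is fixed and $\delta\to0$, and we show that dimension-free sparsity holds under $\ell_p$-perturbation exactly when $p>2$.

\subsection{Related Work}
High-dimensional guarantees for $\ell_\infty$-perturbed adversarial training have mainly been obtained in parametric models.
\citet{xiehuohd} prove the rate $s\log d/n$ in $s$-sparse linear regression, and \citet{dan} study Gaussian mixtures.
\citet{schmidt} show that robustness can cost a polynomial factor in $d$.
The ratio of $\delta$ to the noise level vanishes with $d$ in their Gaussian example, so it does not conflict with our results.
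\citet{montasser} and \citet{hanneke} obtain optimal distribution-free rates for competing with a class of finite VC dimension.
Our benchmark class has infinite VC dimension.

Nonparametric minimax rates are given by \citet{pengyang} and \citet{zhang}.
They assume H\"older smoothness, and their exponents deteriorate with $d$.
For Gaussian inputs and $\ell_2$-perturbation, \citet{lange} give an algorithm that competes with all classifiers of boundary profile $K$ in time $d^{\widetilde O(K^2/\eps^4)}$.
Our bounds are statistical rather than computational, and their benchmark is $R^\ast$ itself.

The closest mathematical result is due to \citet{austin}, who builds on the junta theorem of \citet{friedgut}.
He shows that two $\ell_\infty$-separated sets in a connected, locally connected product space are nearly contained in sets that depend on boundedly many coordinates and have a slightly smaller separation.
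\citet{bouyrie} extends Austin's argument to products of strongly log-concave measures.
These semigroup arguments give a number of coordinates that is exponential in a power of $1/\eps$.
For powers of finite graphs, \citet{dfr} prove a related containment theorem, and \citet{fr} make it exact with tower-type bounds.
Theorem \ref{thm:sets} below preserves the separation exactly, does not need a product structure, and has the optimal quasi-polynomial dependence on $1/\eps$.
\citet{biau} uses Friedgut's theorem for estimation on the discrete cube under an assumed influence bound; in our problem no such bound is assumed.

We use two established ideas.
One is the duality between adversarial classification and optimal transport \citep{bhagoji,pydi}.
The other is displacement convexity \citep{mccann,cms}.
Our lower bounds use the maximum of many Gaussian variables, a standard extremal example for geometric influences \citep{kms}.

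\subsection{Notations and Definitions}
$[d]$ denotes $\{1,\dots,d\}$, and $x_S$ denotes the sub-vector of $x$ indexed by $S\subset[d]$.
A function is \emph{$s$-sparse} if it depends only on $x_S$ for some $S$ with $|S|\le s$.
Sets $A,B\subset\R^d$ are \emph{$r$-separated on $S$} if $\Vert x_S-y_S\Vert_\infty>r$ for all $x\in A$ and $y\in B$; we omit $S$ when $S=[d]$.
A probability measure $\mu$ is \emph{strongly log-concave} if it has a density $e^{-V}$ such that $V(x)-\Vert x\Vert_2^2/2$ is convex, where $V$ may take the value $+\infty$.
$\gamma_d$ denotes the standard Gaussian measure, and $\I(\cdot)$ denotes the indicator function.
$c$ and $C$ denote positive absolute constants that may change between occurrences, and $a\lesssim b$ means $a\le Cb$.
All measures are completed, which makes the supremum in \eqref{eq:risk} measurable.
We assume $d\ge2$.

\subsection{Organization of this Paper}
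Section \ref{sec:effect} states the geometric theorem behind our results.
Section \ref{sec:sparse} derives the sparsity of nearly optimal predictors and examines its sharpness.
Section \ref{sec:train} introduces sparse adversarial training and gives its sample complexity.
Section \ref{sec:dis} discusses what remains open.
All proofs are in Appendix \ref{sec:proofs}.

\section{Sparsity Effect of $\ell_\infty$-Perturbation}\label{sec:effect}
This section describes how $\ell_\infty$-perturbation creates sparsity when there is no parameter to regularize.

Given a binary classifier, let $A$ and $B$ be the sets of inputs at which it outputs $1$ and $0$, respectively, under every admissible perturbation.
The adversarial risk depends on the classifier only through $(A,B)$, and these sets are $2\delta$-separated.
Different pairs of points may be separated by different coordinates.
The following theorem says that a bounded number of coordinates is enough for nearly all points.

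\begin{theorem}[Sparsity Effect]\label{thm:sets}
Let $\mu$ be strongly log-concave on $\R^d$, $r\in(0,1]$, $\eps\in(0,1/3]$, and $\omega=\log(1/\eps)$.
If the measurable sets $A$ and $B$ are $r$-separated, then there exist $S\subset[d]$ and compact sets $A'\subset A$, $B'\subset B$ such that
\[
|S|\le\exp\left\{C\left(\frac{\omega^2}{r^2}+\frac{\omega}{r^4}\right)\right\},\qquad \mu(A\setminus A')+\mu(B\setminus B')\le\eps,
\]
and $A'$ and $B'$ are $r$-separated on $S$.
\end{theorem}

We outline the proof.
By duality, it suffices to find $S$ such that little mass can be transported from $A$ to $B$ while moving each coordinate in $S$ by at most $r$.
We let a defender pay for penalties on individual coordinates and let an adversary choose the transport.
The set $S$ consists of the coordinates that are heavily penalized at equilibrium.
If the adversary still moves much mass, then the equilibrium transport makes a long move in some coordinate most of the time, although each particular coordinate does so very rarely.
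The main step, Lemma \ref{lem:heavy}, rules this out.
Rare sets have much larger neighborhoods under $\mu$, whereas optimality of the transport prevents these neighborhoods from overlapping much.

\section{Sparsity of Nearly Optimal Predictors}\label{sec:sparse}
This section applies Theorem \ref{thm:sets} to classification and regression.
We begin with the conditions used in the rest of the paper.

\begin{assumption}\label{ass}
In problem \eqref{eq:risk}, the following conditions hold:
\begin{itemize}
\item The perturbation magnitude satisfies $0<\delta\le1/2$.
\item The input distribution $P_X$ satisfies $\int(dP_X/d\mu)^2d\mu\le M$, where $\mu$ is strongly log-concave and $M\ge1$.
\item Predictors take values in $\mathcal T=\{0,1\}$ or in $\mathcal T=[0,1]$.
\item The loss $L(t,y)$ takes values in $[0,1]$, and is $1$-Lipschitz and quasi-convex in $t\in\mathcal T$.
\end{itemize}
\end{assumption}

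The assumption covers the $0$-$1$ loss.
After rescaling, it also covers the absolute, squared, and logistic losses with bounded predictions and responses.
The input may be Gaussian with any covariance $\Sigma\preceq I_d$, or such a Gaussian restricted to a convex set.
It may also be any mixture of laws $\mathcal N(b,I_d)$ with $\Vert b\Vert_2^2\le\log M$.
If only $V(x)-\Vert x\Vert_2^2/(2\sigma^2)$ is convex, the results hold with $\delta/\sigma$ in place of $\delta$.

From now on, $\eps\in(0,1/3]$ and $\omega=\log(M/\eps)$.

\begin{theorem}[Model-free Sparsity]\label{thm:sparse}
Under Assumption \ref{ass}, for every Borel predictor $f$ there is an $s$-sparse predictor $g$ such that
\[
R(g)\le R(f)+\eps,\qquad s\le\exp\left\{C\left(\frac{\omega^2}{\delta^2}+\frac{\omega}{\delta^4}\right)\right\}.
\]
For fixed $\mu$ and $M$, the same $g$ works for all admissible $P$ and $L$.
\end{theorem}

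\begin{remark}
The predictor $g$ need not be close to $f$.
It discards the behavior of $f$ wherever that behavior does not survive perturbation.
\end{remark}

\begin{remark}
Light tails and independence cannot replace the condition on $P_X$.
If $X$ is uniform on $\{-1,1\}^d$ and $\delta<1$, every labeling of the support is robust, and neither sparsity nor a sample size subexponential in $d$ is possible.
\end{remark}

\subsection{Sharpness and Other Perturbations}
The first term in the exponent of Theorem \ref{thm:sparse} cannot be reduced.

\begin{proposition}[Necessary Number of Variables]\label{prop:lower}
There is an absolute constant $\eps_0>0$ with the following property.
Consider the $0$-$1$ loss with $\mu=\gamma_d$, $M=2$, $\eps\le\eps_0$, and $d\ge\exp(C\omega^2/\delta^2)$.
There is a distribution satisfying Assumption \ref{ass} for which $R^\ast=0$ and every classifier with $R(g)\le\eps$ depends on at least $\exp(c\omega^2/\delta^2)$ variables.
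\end{proposition}

When $\eps\le e^{-1/\delta^2}$, we have $\omega/\delta^4\le\omega^2/\delta^2$, so the two bounds agree.
The next proposition treats the opposite regime and also identifies the norms that produce sparsity.
Its positive part combines Lemma \ref{lem:margin} with the hypercontractive method of \citet{friedgut} and \citet{austin}.

\begin{proposition}[Gaussian Reference and $\ell_p$-Perturbation]\label{prop:lp}
Suppose that Assumption \ref{ass} holds with $\mu=\gamma_d$ and the $0$-$1$ loss, and replace $\Vert\Delta\Vert_\infty$ by $\Vert\Delta\Vert_p$ in \eqref{eq:risk}.
\begin{itemize}
\item If $2<p\le\infty$, then Theorem \ref{thm:sparse} holds with $s\le\exp\{C_pM^3/(\eps^6\delta^2)\}$.
\item If $1\le p\le2$ and $\delta\le1/4$, there is a distribution with $P_X=\gamma_d$ for which every $(d/4)$-sparse classifier has $R(g)>R^\ast+1/8$.
\end{itemize}
\end{proposition}

In \citet{xiehuo}, exact zeros in a linear predictor appear for $p=\infty$ and not for $1<p<\infty$.
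Proposition \ref{prop:lp} shows that for approximate sparsity the threshold lies at $p=2$.

\section{Sparse Adversarial Training}\label{sec:train}
In this section, we turn the sparsity effect into an estimator and bound its sample complexity.

Let $N=1$ if $\mathcal T=\{0,1\}$, and let $N=\lceil4/\eps\rceil$ otherwise.
Given closed $2\delta$-separated pairs $(\widehat A_j,\widehat B_j)$, $1\le j\le N$, define
\begin{equation}\label{eq:g}
g(z)=\max\left(\{0\}\cup\big\{j/N:\dist_\infty(z,\widehat A_j)\le\delta\big\}\right).
\end{equation}
The procedure has two steps:
\begin{itemize}
\item \textbf{Step 1:} Before seeing the data, form a finite family $\mathcal C$ of separated pairs, each depending on few coordinates. Let $\mathcal G$ be the class of predictors \eqref{eq:g} with all pairs in $\mathcal C$.
\item \textbf{Step 2:} Given independent observations $(X_i,Y_i)\sim P$, output
\[
\widehat f\in\arg\min_{g\in\mathcal G}\frac1n\sum_{i=1}^n\sup_{\Vert\Delta\Vert_\infty\le\delta}L\big(g(X_i+\Delta),Y_i\big).
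\]
\end{itemize}

The simplest choice of $\mathcal C$ consists of all separated pairs of unions of grid cubes in few coordinates.
When $\mu$ is known, a much smaller family is available.
Both are constructed in Appendix \ref{sec:pftrain}.

\subsection{Statistical Properties of Sparse Adversarial Training}

\begin{theorem}[Sample Complexity]\label{thm:train}
Suppose that Assumption \ref{ass} holds.
There is a family $\mathcal C$, depending on $(\mu,\delta,\eps,M)$, such that $\E R(\widehat f)\le R^\ast+\eps$ whenever
\begin{equation}\label{eq:n}
n\ge\exp\left\{C\left(\frac{\omega^2}{\delta^2}+\frac{\omega}{\delta^4}\right)\right\}\log d+\exp\left\{C\left(\frac{\omega}{\delta^2}\right)^9\right\}.
\end{equation}
If $\mu$ has mean zero but is otherwise unknown, the grid family gives the same guarantee, with the second term in \eqref{eq:n} replaced by a larger number that depends only on $(\delta,\eps,M)$.
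\end{theorem}

For the lower bound, consider the $0$-$1$ loss with $\mu=\gamma_d$ and $M=2$.
Let $n^\ast$ be the smallest sample size for which some estimator satisfies $\E R(\widehat f)\le R^\ast+\eps$ for all admissible $P$.

\begin{theorem}[Minimax Lower Bound]\label{thm:lower}
If $\eps\le\eps_0$ and $d\ge\exp(C\omega^2/\delta^2)$, then
\[
n^\ast\ge\exp(c\omega^2/\delta^2)\log d.
\]
The bound already holds over distributions with $R^\ast=0$.
\end{theorem}

\begin{corollary}[High-dimensional Minimax Sample Size]\label{cor}
Let $\eps\le\eps_0$.
Then $n^\ast=\Theta(\log d)$ as $d\to\infty$ with $\delta$ and $\eps$ fixed.
Moreover, both the lower and the upper limit of $n^\ast/\log d$ are
\begin{itemize}
\item $\exp\{\Theta(\omega^2/\delta^2)\}$ with absolute constants, if $\eps\le e^{-1/\delta^2}$;
\item $\exp\{\Theta(1/\delta^2)\}$ with constants depending on $\eps$, if $\eps$ is fixed.
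\end{itemize}
\end{corollary}

In summary, the dimension enters the problem only through the cost of locating a bounded number of variables.
That cost is quasi-polynomial in $1/\eps$, and it cannot be made polynomial.

\section{Discussions}\label{sec:dis}
We have shown that sparsity is a property of the $\ell_\infty$-adversarial problem itself, and that it makes the unrestricted problem learnable from $O(\log d)$ samples.

Two quantitative gaps remain.
We do not know whether the term $\omega/\delta^4$ can be removed for all $\eps$ and $\mu$.
Also, the dimension-free term in \eqref{eq:n} is larger than our lower bound, and we have not optimized its exponent.
Thus, Corollary \ref{cor} determines the coefficient of $\log d$, but for moderate $d$ we know $\log(n^\ast/\log d)$ only up to a polynomial.

Our guarantees are information-theoretic, and their constants are large.
Step 2 is an exhaustive search, and we make no claim about gradient-based training.
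It would be interesting to find an efficient procedure, and to cover inputs drawn from several well-separated clusters, for which $M$ is large.

\appendix
\section{Proofs}\label{sec:proofs}
Throughout, $\mu$ is strongly log-concave.
By translation, we take its mean to be zero.
We use three standard facts.
\begin{itemize}
\item Coordinate marginals of $\mu$ are strongly log-concave, and each coordinate has variance at most $1$ \citep{bl}.
\item $\mu$ is the image of $\gamma_d$ under a map that is $1$-Lipschitz in the $\ell_2$-norm \citep{caffarelli}. In particular, $\mu(|x_i|>b)\le2e^{-b^2/2}$.
\item A log-concave density $\varphi$ on $\R^k$ with mean zero satisfies $\varphi(0)\ge e^{-k}\sup\varphi$ \citep{fradelizi}.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:sets}}
\subsubsection{Lemmas}
A \emph{matching} between bounded Borel sets $A$ and $B$ is a measure $\pi$ on $A\times B$ whose two marginals are at most $\mu$.
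For a pair $(x,y)$, we write $v=y-x$ and $z_\theta=(1-\theta)x+\theta y$.
A matching is a \emph{$K$-matching} if $v\in K$ holds $\pi$-almost everywhere.
By inner regularity, any measurable set can be replaced by a compact subset at an arbitrarily small cost in measure.
The first lemma is the continuous form of K\H{o}nig's theorem.

\begin{lemma}[\citealp{strassen,kellerer}]\label{lem:dual}
Let $K\subset\R^d$ be closed.
The supremum of the masses of $K$-matchings between $A$ and $B$ equals the infimum of $\mu(A\setminus A')+\mu(B\setminus B')$ over compact $A'\subset A$ and $B'\subset B$ with $(B'-A')\cap K=\emptyset$.
\end{lemma}

The next lemma is the usual displacement convexity estimate, stated for a general convex cost.

\begin{lemma}\label{lem:interp}
Let $\psi\ge0$ be a strongly convex $C^2$ function on $\R^d$.
Let $\pi$ be a compactly supported measure that minimizes $\int\psi(v)d\pi$ among the couplings of its own marginals.
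Suppose that these marginals are at most $a_0\mu$ and $a_1\mu$.
Then, for $\theta\in(0,1)$, the map $(x,y)\mapsto z_\theta$ is injective on the support of $\pi$, and every Borel set $E$ satisfies
\begin{equation}\label{eq:interp}
\int\I(z_\theta\in E)\,e^{\theta(1-\theta)\Vert v\Vert_2^2/2}\,d\pi\le a_0^{1-\theta}a_1^\theta\,\mu(E).
\end{equation}
\end{lemma}
\begin{proof}
By optimality, any two points $(x,y)$ and $(x',y')$ of the support satisfy
\begin{equation}\label{eq:mono}
\psi(v)+\psi(v')\le\psi(y'-x)+\psi(y-x').
\end{equation}
If they have the same $z_\theta$, then $y'-x=\theta v+(1-\theta)v'$ and $y-x'=(1-\theta)v+\theta v'$.
Strict convexity gives $v=v'$, which proves injectivity.

Let $\rho_0$ and $\rho_1$ be the Lebesgue densities of the marginals.
By \citet[Theorems 6.2.4 and 6.2.7]{ags}, $\pi$ is induced by an essentially injective map $\Psi$.
This map is approximately differentiable $\rho_0$-almost everywhere, and its differential is diagonalizable with nonnegative eigenvalues.
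The change of variables formula \citep[Lemma 5.5.3]{ags} gives $\rho_0=(\rho_1\circ\Psi)\det\nabla\Psi$ at $\rho_0$-almost every point.
Put $\Psi_\theta=(1-\theta)\mathrm{Id}+\theta\Psi$.
The arithmetic-geometric mean inequality gives $\det\nabla\Psi_\theta\ge(\det\nabla\Psi)^\theta$.
Together with strong convexity of $V$, this yields
\begin{align*}
e^{-V(\Psi_\theta(x))}\det\nabla\Psi_\theta(x)
&\ge e^{\theta(1-\theta)\Vert v\Vert_2^2/2}\big(e^{-V(x)}\big)^{1-\theta}\big(e^{-V(\Psi(x))}\det\nabla\Psi(x)\big)^\theta\\
&\ge e^{\theta(1-\theta)\Vert v\Vert_2^2/2}\,\frac{\rho_0(x)}{a_0^{1-\theta}a_1^\theta}.
\end{align*}
Integrate over the points of positive density $\rho_0$ with $\Psi_\theta(x)\in E$, and change variables.
\end{proof}

\begin{lemma}\label{lem:short}
Let $K$ be closed and convex.
For every $K$-matching, there is a $K$-matching with the same marginals that satisfies \eqref{eq:interp} with $a_0=a_1=1$, for all $\theta$ and $E$.
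\end{lemma}
\begin{proof}
By mollification, choose smooth convex functions $\psi_j\ge0$ that are within $1/j$ of $\dist_2(\cdot,K)^2$ on the bounded set $B-A$.
Let $\pi_j$ be an optimal coupling of the given marginals for the cost $\Vert v\Vert_2^2+j\psi_j(v)$.
Comparison with the given matching shows that $\int\dist_2(v,K)^2d\pi_j\to0$.
Hence any weak limit point is a $K$-matching with the same marginals.
Inequality \eqref{eq:interp} passes to the limit for open $E$ by lower semicontinuity.
It extends to Borel sets by outer regularity.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $\Vert\cdot\Vert$ be any norm and $\tau\in(0,1/2]$.
Suppose that $\Vert x-y\Vert>r$ for all $x\in A$ and $y\in B$.
Then every matching with $\Vert v\Vert\le(1+\tau)r$ has mass at most $2\tau$.
Consequently, after removing total measure at most $3\tau$ from $A$ and $B$, all distances between them exceed $(1+\tau)r$.
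\end{lemma}
\begin{proof}
Replace the matching as in Lemma \ref{lem:short}.
For almost every pair, the triangle inequality gives
\[
\theta(1+\tau)r-\tau r=r-(1-\theta)(1+\tau)r\le\dist(z_\theta,A)\le\theta(1+\tau)r.
\]
By \eqref{eq:interp}, the set of points whose distance to $A$ lies in this interval has $\mu$-measure at least the mass of the matching.
The intervals for $\theta=\tau,2\tau,\dots$ in $(0,1)$ are disjoint, and there are at least $1/(2\tau)$ of them.
This proves the first claim.
The second follows from Lemma \ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $E$ and $Q$ be compact with $0<\mu(E)\le\mu(Q)$, and let $\theta\in(0,1)$.
Then
\[
\mu\Big\{(1-\theta)z+\theta q:\ z\in E,\ q\in Q,\ \Vert z-q\Vert_2^2\le8\log\tfrac{2}{\mu(E)}\Big\}\ge\tfrac12\,\mu(E)^{1-\theta}\mu(Q)^\theta.
\]
\end{lemma}
\begin{proof}
Couple $\mu(\cdot\mid E)$ and $\mu(\cdot\mid Q)$ optimally for the quadratic cost.
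Inequality \eqref{eq:interp} at time $1/2$ gives $\E e^{\Vert z-q\Vert_2^2/8}\le1/\mu(E)$.
Thus the distance condition holds with probability at least $1/2$.
Now apply \eqref{eq:interp} at time $\theta$ to the displayed set.
\end{proof}

We now come to the main lemma.
Let $h$ be the even function with $h(0)=h'(0)=0$ and $h''(t)=\min\{1,(|t|-r)_+/r\}$.
It is convex and $C^2$, it vanishes on $[-r,r]$, and it satisfies $h(t)\le t^2/2$.
Moreover, $h((1+\tau)r)=\tau^3r^2/6$ for $0\le\tau\le1$.
For $0<\lambda\le1\le\Lambda$ and $w\in[0,\Lambda]^d$, define
\[
\psi_w(v)=\lambda\Vert v\Vert_2^2+\sum_{i=1}^dw_ih(v_i),\qquad k=\left\lceil\frac{64}{\lambda r^2}\right\rceil,\qquad\eta=r\sqrt{\frac{\lambda}{2048\Lambda}}.
\]

\begin{lemma}\label{lem:heavy}
Let $G$ be compact, and let $v:G\to\R^d$ be continuous with $\Vert v(z)\Vert_2^2\le1/\lambda$.
Suppose that any two pairs of the form $(z-v(z)/2,\,z+v(z)/2)$ satisfy \eqref{eq:mono} for the cost $\psi_w$.
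Let
\begin{equation}\label{eq:H}
H\ge\max\big\{(640/r)^2,\ 2k\log(4e\sqrt{2k}/\eta)\big\}.
\end{equation}
Suppose that $G=\bigcup_{i=1}^dG_i$, where $|v_i(z)|\ge r$ on $G_i$ and $\mu(G_i)\le e^{-H}/k$.
Then
\[
\mu(G)\le6\exp\big(3\sqrt k-r\sqrt H/640\big).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Splitting $G$ into rare pieces.}
Let $\chi(t)=\frac\pi2\min\{1,(4|t|/r-1)_+\}$, which is $(2\pi/r)$-Lipschitz.
Each vector $v$ defines a probability distribution on subsets $I\subset[d]$ by
\[
p_v(I)=\prod_{i\in I}\sin^2\chi(v_i)\prod_{i\notin I}\cos^2\chi(v_i).
\]
If $p_v(I)>0$, then
\begin{equation}\label{eq:I}
\{i:|v_i|\ge r/2\}\subset I\subset\{i:|v_i|>r/4\}.
\end{equation}
For $t\in(0,1]$, let $E_{I,t}=\{z\in G:p_{v(z)}(I)\ge t\}$.
These sets are compact, and
\begin{equation}\label{eq:split}
\mu(G)=\sum_I\int_0^1\mu(E_{I,t})\,dt.
\end{equation}
If $E_{I,t}$ is nonempty, then \eqref{eq:I} gives $1\le|I|\le k$ and $E_{I,t}\subset\bigcup_{i\in I}G_i$.
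Hence $\mu(E_{I,t})\le e^{-H}$.

\textbf{Step 2: Each piece expands.}
Let $1\le|I|\le k$, and let $\varphi$ be the density of $x_I$ under $\mu$.
The ball of radius $\sqrt{2k}$ in $\R^I$ has mass at least $1/2$ by Markov's inequality.
For $a\in(0,1]$, we have $\varphi(ax)\ge\varphi(0)^{1-a}\varphi(x)^a\ge e^{-k}\varphi(x)$.
Taking $a=\eta/\sqrt{2k}$ gives
\[
\mu(\Vert x_I\Vert_2\le\eta)\ge\tfrac12\big(\eta/(e\sqrt{2k})\big)^k.
\]
By \eqref{eq:H}, there is a compact set $Q_I\subset\{q:\Vert q_I\Vert_2\le\eta\}$ with $\mu(Q_I)\ge e^{-H/2}$.

For $j\ge0$, put $H_j=2^jH$ and $\theta_j=r/(320\sqrt{H_j})\le1/2$.
Define the compact sets
\[
F^j_{I,t}=\big\{(1-\theta_j)z+\theta_jq:\ z\in E_{I,t},\ q\in Q_I,\ \theta_j\Vert z-q\Vert_2\le r/64\big\}.
\]
Say that $(I,t)$ has \emph{scale} $j$ if $e^{-2H_j}<\mu(E_{I,t})\le e^{-H_j}$.
Every piece of positive measure has a scale.
At scale $j$, we have $8\log(2/\mu(E_{I,t}))\le25H_j$, so Lemma \ref{lem:move} gives
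\begin{equation}\label{eq:expand}
\mu(F^j_{I,t})\ge\tfrac12\,\mu(E_{I,t})\,e^{\theta_j(H_j-H/2)}\ge\tfrac12\,\mu(E_{I,t})\,e^{r\sqrt{H_j}/640}.
\end{equation}

\textbf{Step 3: Overlapping expansions have similar displacements.}
Suppose that a point belongs to both $F^j_{I,t}$ and $F^j_{I',t'}$, through $(z,q)$ and $(z',q')$.
Write $v=v(z)$, $v'=v(z')$, and $D=z'-z$.
We claim that
\begin{equation}\label{eq:close}
\Vert v-v'\Vert_2\le r/8.
\end{equation}
Both $z$ and $z'$ are within $r/64$ of the common point, so $\Vert D\Vert_2\le r/32$.
Also, $(1-\theta_j)D=\theta_j(q-q')$, so $\Vert D_{I\cap I'}\Vert_2\le2\eta$.

Put $\bar v=(v+v')/2$ and $u=(v-v')/2$.
Inequality \eqref{eq:mono} reads
\[
\psi_w(\bar v+u)+\psi_w(\bar v-u)\le\psi_w(\bar v+D)+\psi_w(\bar v-D).
\]
Equivalently,
\[
2\lambda\Vert u\Vert_2^2\le2\lambda\Vert D\Vert_2^2+\sum_iw_i\xi_i,\qquad
\xi_i=h(\bar v_i+D_i)+h(\bar v_i-D_i)-h(\bar v_i+u_i)-h(\bar v_i-u_i).
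\]
We distinguish three cases.
\begin{itemize}
\item If $|D_i|\le|u_i|$, then $\xi_i\le0$ by convexity.
\item If $|\bar v_i|+|D_i|\le r$, then the first two terms vanish, so $\xi_i\le0$.
\item Otherwise, $\min\{|v_i|,|v_i'|\}\ge|\bar v_i|-|u_i|>r-2|D_i|>r/2$, so $i\in I\cap I'$ by \eqref{eq:I}. Since $0\le h''\le1$, we have $\xi_i\le D_i^2$.
\end{itemize}
It follows that
\[
\Vert v-v'\Vert_2^2=4\Vert u\Vert_2^2\le4\Vert D\Vert_2^2+\frac{2\Lambda}{\lambda}(2\eta)^2\le\frac{r^2}{256}+\frac{r^2}{256},
\]
which proves \eqref{eq:close}.

\textbf{Step 4: Counting overlaps.}
Fix $j$ and a point $x$ that lies in some $F^j_{I,t}$.
Let $v^\circ$ be the displacement in one of its representations.
By \eqref{eq:close},
\[
\sum_I\int_0^1\I(x\in F^j_{I,t})\,dt\le\sum_I\ \sup_{\Vert v-v^\circ\Vert_2\le r/8}p_v(I).
\]
The set $I^\circ=\{i:|v_i^\circ|>r/8\}$ has at most $k$ elements.
For $v$ in this ball, $\chi(v_i)=0$ outside $I^\circ$, so only subsets of $I^\circ$ contribute.
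The numbers $\zeta_i=\chi(v_i)-\chi(v_i^\circ)$ satisfy $\sum_i\zeta_i^2\le\pi^2/16<1$.
By the Cauchy--Schwarz inequality,
\[
\sin^2\chi(v_i)\le\big(\sin\chi(v_i^\circ)+|\zeta_i|\big)^2\le\big(\sin^2\chi(v_i^\circ)+k^{-1/2}\big)e^{\sqrt k\,\zeta_i^2},
\]
and the same bound holds for the cosine.
Multiplying over $i\in I^\circ$ and summing over $I\subset I^\circ$, we obtain
\begin{equation}\label{eq:overlap}
\sum_I\int_0^1\I(x\in F^j_{I,t})\,dt\le e^{\sqrt k}\big(1+2k^{-1/2}\big)^k\le e^{3\sqrt k}.
\end{equation}

Integrate \eqref{eq:overlap} with respect to $\mu$ and use \eqref{eq:expand}.
The pieces of scale $j$ contribute at most $2\exp(3\sqrt k-2^{j/2}r\sqrt H/640)$ to \eqref{eq:split}.
Since $\sum_{j\ge0}e^{-2^{j/2}a}\le3e^{-a}$ for $a\ge1$, the lemma follows.
\end{proof}

\subsubsection{Proof}
\begin{proof}
We may assume that $A$ and $B$ are compact.
It suffices to remove measure $2\eps$ instead of $\eps$, since this affects only the constant $C$.
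Set
\[
\lambda=\frac1{24\omega},\qquad\tau=\frac\eps8,\qquad\Lambda=\frac{6}{\tau^3r^2},\qquad H=C_0\left(\frac{\omega^2}{r^2}+\frac{\omega}{r^4}\right),\qquad\kappa=\frac{\eps e^{-H}}{8k\Lambda}.
\]
We have $k\lesssim\omega/r^2$ and $\log(4e\sqrt{2k}/\eta)\lesssim\omega+1/r^2$.
Hence, for a large absolute constant $C_0$, condition \eqref{eq:H} holds and
\begin{equation}\label{eq:small}
6\exp\big(3\sqrt k-r\sqrt H/640\big)<\eps/10.
\end{equation}

\textbf{Choice of $S$.}
For a matching $\pi$ between $A$ and $B$ and for $w\in[0,\Lambda]^d$, let
\[
\Phi(\pi,w)=\int\big(1-\psi_w(v)\big)d\pi+\kappa\sum_iw_i.
\]
This function is continuous and affine in each argument, and both domains are convex and compact, with the weak topology on matchings.
Thus it has a saddle point $(\pi^\ast,w^\ast)$, where $\pi^\ast$ maximizes and $w^\ast$ minimizes.
We have
\[
\kappa\sum_iw_i^\ast=\Phi(0,w^\ast)\le\Phi(\pi^\ast,w^\ast)\le\Phi(\pi^\ast,0)\le1.
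\]
Therefore, $S=\{i:w_i^\ast>\lambda\}$ satisfies $|S|\le1/(\kappa\lambda)\le e^{CH}$.
Let $K=\{v:\Vert v_S\Vert_\infty\le r\}$.
By Lemma \ref{lem:dual}, it remains to show that there is no $K$-matching of mass $\eps$.

\textbf{The equilibrium matching.}
Suppose that such a matching $\pi$ exists.
By Lemma \ref{lem:short}, we may assume $\int e^{\Vert v\Vert_2^2/8}d\pi\le1$.
Jensen's inequality then gives $\int\Vert v\Vert_2^2d\pi\le8\eps\omega$.
On $K$, we have $\psi_{w^\ast}(v)\le\frac32\lambda\Vert v\Vert_2^2$, so $\int(1-\psi_{w^\ast})d\pi\ge\eps/2$.

Since $\pi^\ast$ maximizes $\Phi(\cdot,w^\ast)$, it has three properties.
Its mass is at least $\eps/2$.
Its support lies in $\{\psi_{w^\ast}\le1\}$, so $\Vert v\Vert_2^2\le1/\lambda$ there.
Finally, it is an optimal coupling of its own marginals for the cost $\psi_{w^\ast}$.

Let $U_i=\{|v_i|>(1+\tau)r\}$, on which $h(v_i)>1/\Lambda$.
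If $w_i^\ast=\Lambda$, then $\psi_{w^\ast}>1$ on $U_i$, so $\pi^\ast(U_i)=0$.
If $w_i^\ast<\Lambda$, then minimality of $w^\ast$ gives $\int h(v_i)d\pi^\ast\le\kappa$.
In both cases,
\[
\pi^\ast(U_i)\le\kappa\Lambda.
\]
On the other hand, Lemma \ref{lem:margin} gives $\pi^\ast(\bigcup_iU_i)\ge\eps/2-2\tau=\eps/4$.

\textbf{The contradiction.}
By Lemma \ref{lem:interp}, $v$ is a continuous function of the midpoint $z=z_{1/2}$ on the compact support of $\pi^\ast$.
The image of $\pi^\ast$ under the midpoint map has a density $\rho\le1$ with respect to $\mu$.
The set $\{\rho<\eps/8\}$ carries mass at most $\eps/8$.
Hence the midpoints with $\Vert v(z)\Vert_\infty>(1+\tau)r$ and $\rho(z)\ge\eps/8$ have $\mu$-measure at least $\eps/8$.
Choose a compact subset $G$ of them with $\mu(G)\ge\eps/10$, and let $G_i=\{z\in G:|v_i(z)|>(1+\tau)r\}$.
Then
\[
\mu(G_i)\le\frac8\eps\,\pi^\ast(U_i)\le\frac{e^{-H}}k.
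\]
Lemma \ref{lem:heavy} and \eqref{eq:small} give $\mu(G)<\eps/10$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
\subsubsection{A Lemma}
Put $r=2\delta$ and $\eps_1=\eps^2/(16MN)$, with $N$ as in Section \ref{sec:train}.
Note that $\log(1/\eps_1)\lesssim\omega$.
Given $f$, let $f^\circ=\lfloor Nf\rfloor/N$.
For $1\le j\le N$, let $A_j$ be the set of $x$ such that $f^\circ\ge j/N$ on the whole ball of radius $\delta$ around $x$.
Let $B_j$ be the set of $x$ such that $f^\circ<j/N$ on that whole ball.
The sets $A_j$ and $B_j$ are $r$-separated.

\begin{lemma}\label{lem:pred}
Suppose that the closed pairs $(\widehat A_j,\widehat B_j)$ are $r$-separated and that
$\mu(A_j\setminus\widehat A_j)+\mu(B_j\setminus\widehat B_j)\le\eps_1$ for all $j$.
Then the predictor \eqref{eq:g} satisfies $R(g)\le R(f)+\eps/2$.
The same statement holds for any $\ell_p$-norm.
\end{lemma}
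\begin{proof}
Let $E$ be the union of the sets $A_j\setminus\widehat A_j$ and $B_j\setminus\widehat B_j$.
The Cauchy--Schwarz inequality gives $P_X(E)\le\sqrt{MN\eps_1}=\eps/4$.

Take $x\notin E$, and let $a$ and $b$ be the minimum and maximum of $f^\circ$ on the ball around $x$.
If $a>0$, then $x\in\widehat A_{Na}$, so $g\ge a$ on the ball.
For $j>Nb$, we have $x\in\widehat B_j$, so no point of the ball is within $\delta$ of $\widehat A_j$.
Thus $a\le g\le b$ on the ball.
By quasi-convexity, the worst-case loss of $g$ at $x$ is at most that of $f^\circ$.
Rounding $f$ to $f^\circ$ changes the loss by at most $\eps/4$.
\end{proof}

\subsubsection{Proof}
\begin{proof}
Apply Theorem \ref{thm:sets} to each $(A_j,B_j)$ with accuracy $\eps_1$, obtaining $S_j$, $A_j'$, and $B_j'$.
Let $\widehat A_j$ and $\widehat B_j$ be the cylinders over the projections of $A_j'$ and $B_j'$ onto the coordinates $S_j$.
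They satisfy the conditions of Lemma \ref{lem:pred}, and $g$ depends only on the coordinates in $\bigcup_jS_j$.
The factor $N$ in the number of coordinates is absorbed into the exponent.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lp}}
\begin{proof}
\textbf{CASE 1: $p>2$.}
We prove the $\ell_p$ version of Theorem \ref{thm:sets} for $\gamma_d$, with error $4\eps$ and $|S|\le\exp\{C_p/(\eps^3r^2)\}$.
Using it with $\eps_1/4$ in place of $\eps$, Lemma \ref{lem:pred} then gives the claim.

By Lemma \ref{lem:margin}, after removing measure $3\eps$, all distances between $A$ and $B$ exceed $(1+\eps)r$.
Let $F=\min\{\dist_p(\cdot,A),(1+\eps)r\}$, and let $q\in[4/3,2)$ be the larger of $4/3$ and the conjugate exponent of $p$.
Then $\Vert\nabla F\Vert_q\le1$ almost everywhere, so the numbers $a_i=\E|\partial_iF|^q$ sum to at most $1$.

Expand $F$ in Hermite polynomials and let $K=\lceil8/(\eps^3r^2)\rceil$.
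The terms of degree above $K$ have squared norm at most $\E\Vert\nabla F\Vert_2^2/K\le1/K$.
Apply Gaussian hypercontractivity from $L^q$ to $L^2$ to $\partial_iF$.
Since $q-1\ge1/3$, the terms of $F$ of degree at most $K$ that involve $x_i$ have squared norm at most $3^Ka_i^{2/q}$.
Let
\[
S=\{i:a_i^{2/q-1}>3^{-K}/K\},\qquad\bar F=\E[F\mid x_S].
\]
Then $|S|\le e^{C_pK}$ and $\E(F-\bar F)^2\le2/K$.

Keep the points of $A$ with $\bar F<\eps r/2$ and the points of $B$ with $\bar F>r+\eps r/2$.
By Chebyshev's inequality, this removes measure at most $\eps$.
Since $\bar F$ is a $1$-Lipschitz function of $x_S$ in the $\ell_p$-norm, the remaining sets are $r$-separated on $S$ in that norm.

\textbf{CASE 2: $p\le2$.}
Let $X\sim\gamma_d$ and $Y=\I(\sum_iX_i>0)$.
The $\ell_p$-ball lies in the $\ell_2$-ball, so $R^\ast\le\mathbb P(|\mathcal N(0,1)|\le\delta)<1/5$.
An $s$-sparse classifier has error at least $\arccos(\sqrt{s/d})/\pi$ even without perturbation.
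This is at least $1/3$ for $s\le d/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:train}}\label{sec:pftrain}
\subsubsection{Lemmas}
In the following two lemmas, $\mu$ is strongly log-concave on $\R^m$ and $r\in(0,1]$.

\begin{lemma}\label{lem:net}
Let $\mathcal F$ be a class of functions $\R^m\to[0,1]$ that are $1$-Lipschitz in the $\ell_2$-norm, and let $\alpha\in(0,1/3]$.
There is $\mathcal F_0\subset\mathcal F$ such that every $g\in\mathcal F$ has some $\widehat g\in\mathcal F_0$ with $\mu(|g-\widehat g|>r/8)\le\alpha$, and
\[
\log|\mathcal F_0|\le\exp\big\{Cr^{-2}\log^2(1/(r\alpha))\log(m+1)\big\}.
\]
\end{lemma}
\begin{proof}
By composing with Caffarelli's map, we may assume $\mu=\gamma_m$.
For independent $X,X'\sim\gamma_m$, let $Ug(x)=\E g(x\cos\phi+X'\sin\phi)$.
We use the rotation argument of Maurey and Pisier \citep{pisier}.
Write
\[
g(X\cos\phi+X'\sin\phi)-g(X)=\int_0^\phi\big\langle\nabla g(X\cos a+X'\sin a),\ X'\cos a-X\sin a\big\rangle\,da.
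\]
For each $a$, the two Gaussian vectors in the integrand are independent.
Jensen's inequality therefore gives $\E e^{b(Ug-g)(X)}\le e^{b^2\phi^2/2}$ for all real $b$.
With $\phi^2=r^2/(8192\log(16/\alpha))$, we obtain $\gamma_m(|Ug-g|>r/64)\le\alpha/8$.

Put $\xi=r\sqrt\alpha/1000$ and $K=\lceil2\phi^{-2}\log(1/\xi)\rceil$.
The Hermite terms of $Ug$ of degree above $K$ have $L^2$-norm at most $\cos^K\phi\le\xi$.
The remaining part lies in the unit ball of a space of dimension at most $(m+1)^K$.
Partition this ball into at most $(3/\xi)^{(m+1)^K}$ cells of diameter at most $2\xi$, and keep one member of $\mathcal F$ from each occupied cell.
If $g$ and $\widehat g$ share a cell, then $Ug-U\widehat g$ has $L^2$-norm at most $4\xi$.
Hence $\gamma_m(|Ug-U\widehat g|>r/16)\le\alpha/2$.
The triangle inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\eps\in(0,1/3]$ and $u=r^{-2}\log(1/\eps)$, and suppose that $\log m\lesssim u^2$.
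There is a family $\mathcal C_0$ of compact $r$-separated pairs with $\log|\mathcal C_0|\le\exp(Cu^9)$ and the following property.
Every measurable $r$-separated pair $(A,B)$ has some $(\widehat A,\widehat B)\in\mathcal C_0$ with $\mu(A\setminus\widehat A)+\mu(B\setminus\widehat B)\le8\eps$.
\end{lemma}
\begin{proof}
Let $b=\sqrt{2\log(2m/\eps)}$ and $\Omega=[-b,b]^m$, so that $\mu(\Omega^c)\le\eps$.
By Lemma \ref{lem:margin}, after removing measure $4\eps$, we may assume that $A,B\subset\Omega$ are $(1+\eps)r$-separated.

Let $k=\lceil32u\rceil$.
For each $I\subset[m]$ with $|I|\le k$, cover $[-b,b]^I$ by a grid of closed cubes $Q$ of side $\eps r$.
The number $J$ of pairs $(I,Q)$ satisfies $\log J\lesssim u^3$.
Define
\[
g_{I,Q}(z)=\min\Big\{r,\ \inf_{x\in A,\ x_I\in Q}\Vert z_{I^c}-x_{I^c}\Vert_\infty\Big\}.
\]
This function vanishes at every $x\in A$ with $x_I\in Q$.
It equals $r$ at every $y\in B$ with $\dist_\infty(y_I,Q)\le r$, because the coordinates in $I$ cannot account for the $(1+\eps)r$-separation of such pairs.

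The function $g_{I,Q}$ belongs to the class of $[0,r]$-valued functions of $z_{I^c}$ that are $1$-Lipschitz in the $\ell_\infty$-norm.
Apply Lemma \ref{lem:net} to this class with $\alpha=\eps/J$, and let $\widehat g_{I,Q}$ be the resulting approximation.
The logarithm of the size of each net is at most $\exp(Cu^9)$.
Set
\begin{align*}
\widetilde A&=\{x\in\Omega:\ \widehat g_{I,Q}(x)\le r/8\text{ whenever }x_I\in Q\},\\
\widetilde B&=\{y\in\Omega:\ \widehat g_{I,Q}(y)\ge7r/8\text{ whenever }\dist_\infty(y_I,Q)\le r\}.
\end{align*}
A union bound gives $\mu(A\setminus\widetilde A)+\mu(B\setminus\widetilde B)\le2\eps$.
The logarithm of the number of possible pairs $(\widetilde A,\widetilde B)$ is at most $J\exp(Cu^9)$.

It remains to restore exact separation.
Let $x\in\widetilde A$ and $y\in\widetilde B$ satisfy $\Vert v\Vert_\infty\le r$, and put $I=\{i:|v_i|>r/2\}$.
If $|I|\le k$, choose $Q\ni x_I$.
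Then $3r/4\le\widehat g_{I,Q}(y)-\widehat g_{I,Q}(x)\le r/2$, which is impossible.
Hence $\Vert v\Vert_2^2>kr^2/4\ge8\log(1/\eps)$.
By Lemma \ref{lem:short} with $\theta=1/2$, every $[-r,r]^m$-matching between $\widetilde A$ and $\widetilde B$ has mass at most $\eps$.
Lemma \ref{lem:dual} now gives compact $r$-separated subsets $\widehat A$ and $\widehat B$, at a cost of at most $2\eps$.
We fix one such choice for each pair $(\widetilde A,\widetilde B)$.
\end{proof}

\subsubsection{Proof}
\begin{proof}
Let $r=2\delta$ and $\eps_2=\eps_1/9$.
Let $s$ be the bound in Theorem \ref{thm:sets} at accuracy $\eps_2$, and put $u=r^{-2}\log(1/\eps_2)\lesssim\omega/\delta^2$.
Then $\log s\lesssim u^2$.

\textbf{CASE 1: $\mu$ is known.}
For each $S\subset[d]$ with $|S|\le s$, apply Lemma \ref{lem:cover} to the marginal of $\mu$ on $S$, with accuracy $\eps_2$.
Let $\mathcal C$ consist of the cylinders over all resulting pairs.
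By Theorem \ref{thm:sets} and Lemma \ref{lem:cover}, every $r$-separated pair in $\R^d$ is covered by a member of $\mathcal C$ up to measure $9\eps_2=\eps_1$.
Lemma \ref{lem:pred} gives $\min_{g\in\mathcal G}R(g)\le R^\ast+\eps/2$.
Moreover,
\[
\log|\mathcal G|\le N\big\{s\log(d+1)+\exp(Cu^9)\big\}.
\]
The worst-case losses lie in $[0,1]$, so Hoeffding's maximal inequality yields
\[
\E R(\widehat f)\le\min_{g\in\mathcal G}R(g)+\sqrt{2\log(2|\mathcal G|)/n}.
\]
The last term is at most $\eps/2$ under \eqref{eq:n}.

\textbf{CASE 2: $\mu$ is unknown and has mean zero.}
Let $b=\sqrt{2\log(2s/\eps_2)}$.
For each $S$ with $|S|\le s$, cover $[-b,b]^S$ by a grid of closed cubes of side $\eps_2r/2$.
Let $\mathcal C$ consist of the cylinders over all $r$-separated pairs of unions of these cubes.

Given an $r$-separated pair, apply Theorem \ref{thm:sets}, project onto $S$, and intersect with $[-b,b]^S$.
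Then apply Lemma \ref{lem:margin}.
After removing total measure at most $5\eps_2$, the two sets are $(1+\eps_2)r$-separated.
The unions of the cubes that meet them are therefore $r$-separated.
The number of pairs for each $S$ depends only on $(\delta,\eps,M)$, and we conclude as in Case 1.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:lower}}
\begin{proof}
\textbf{Construction.}
Let $r=2\delta$ and $m=\lfloor\exp(\omega^2/(32r^2))\rfloor$.
Write $\bar\Phi$ for the standard normal tail function.
Choose $t>0$ with $m\bar\Phi(t)=1/4$, and put $p=\bar\Phi(t+r)$.
Then $t\le\sqrt{2\log(4m)}\le2+\omega/(4r)$.
The normal hazard rate at $x\ge0$ is at most $x+1$.
Hence, for $\eps_0$ small enough,
\[
\tfrac14\ge mp\ge\tfrac14e^{-r(t+2)}\ge\tfrac14e^{-4-\omega/4}\ge16\eps.
\]
For $J\subset[d]$ with $|J|=m$, define
\[
A_J=\Big\{\max_{j\in J}x_j\le t\Big\},\qquad B_J=\Big\{\max_{j\in J}x_j>t+r\Big\}.
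\]
Under $P_J$, let $X$ follow $\gamma_d$ conditioned on $A_J\cup B_J$, and let $Y=\I(X\in B_J)$.
Since $\gamma_d(A_J)\ge3/4$, the density of $X$ with respect to $\gamma_d$ lies in $[1,4/3]$ on $A_J\cup B_J$.
Thus $P_J$ is admissible.
The classifier $\I(\max_{j\in J}x_j>t+\delta)$ has zero adversarial risk.

\textbf{A good classifier reveals $J$.}
Let $E_j=\{x_j>t+r\}$.
For a classifier $g$ with $F=\{g=1\}$, define
\[
\mathcal L(g)=\{j\in[d]:\gamma_d(F\mid E_j)\ge1/2\}
\]
if $\gamma_d(F)\le1/3$, and let $\mathcal L(g)=\emptyset$ otherwise.
For $j\in\mathcal L(g)$, the covariance of the indicators of $F$ and $E_j$ is at least $p/6$.
The events $E_j$ are independent, so Bessel's inequality gives $|\mathcal L(g)|\le9/p$.

Suppose that $R(g)\le2\eps$ under $P_J$.
Then $\gamma_d(F\cap A_J)+\gamma_d(B_J\setminus F)\le2\eps$, and in particular $\gamma_d(F)\le1/4+2\eps\le1/3$.
For $j\in J$, the sets $E_j^\circ=E_j\setminus\bigcup_{i\in J\setminus\{j\}}E_i$ are disjoint subsets of $B_J$ with measure at least $3p/4$.
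If $j\in J\setminus\mathcal L(g)$, then $\gamma_d(E_j^\circ\setminus F)\ge p/4$.
There are therefore at most $8\eps/p\le m/2$ such indices, that is,
\begin{equation}\label{eq:list}
|J\cap\mathcal L(g)|\ge m/2.
\end{equation}
If $g$ does not depend on $x_j$, then $j\notin\mathcal L(g)$.
Hence $g$ depends on at least $m/2$ variables, which proves Proposition \ref{prop:lower}.

\textbf{Information bound.}
Let $J$ be uniformly distributed, and suppose that an estimator $\widehat f$ has $\E R(\widehat f)\le\eps$ under every $P_J$.
By Markov's inequality, \eqref{eq:list} holds for $\widehat f$ with probability at least $1/2$.
Our condition on $d$ implies $d\ge(36/p)^2$.
If $J$ were independent of $\widehat f$, the probability of \eqref{eq:list} would therefore be at most
\[
2^m\big(9/(pd)\big)^{m/2}\le d^{-m/4}.
\]
The Kullback--Leibler divergence of $P_J$ from the product of $\gamma_d$ and a fair coin is at most $\log(8/3)<1$.
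Thus the mutual information between $J$ and the sample is at most $n$.
The data-processing inequality gives
\[
n+\log2\ge\tfrac12\cdot\tfrac m4\log d,
\]
which proves Theorem \ref{thm:lower}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
All lower bounds follow from Theorem \ref{thm:lower}.
The bound $n^\ast=O(\log d)$ and the first upper bound follow from Theorem \ref{thm:train}, because the second term in \eqref{eq:n} does not depend on $d$.
For the second upper bound, repeat Case 2 of the proof of Theorem \ref{thm:train}.
Replace Theorem \ref{thm:sets} there by its Gaussian version from the proof of Proposition \ref{prop:lp}, with $p=\infty$.
This gives $\log s\le C(\eps)/\delta^2$.
\end{proof}

\end{document}
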